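\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{graphicx,mathrsfs,amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{observation}[definition]{Observation}
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\nc}{\newcommand}
\nc{\lori}{\mathbin{\rotatebox[origin=c]{-90}{$\geqslant$}}}
\nc{\M}{\mathbb{M}}
\nc{\N}{\mathbb{N}}
\nc{\Mod}{\mathscr{M}}
\nc{\C}{\mathscr{C}}
\nc{\LL}{\mathcal{L}}
\nc{\INQML}{\mathrm{InqML}}
\nc{\FO}{\mathrm{FO}}
\nc{\ML}{\mathrm{ML}}
\nc{\fin}{\mathrm{fin}}
\nc{\rk}{\mathrm{rk}}
\nc{\hgt}{\mathrm{ht}}
\nc{\core}{\mathrm{core}}
\nc{\dec}{\mathrm{dec}}
\nc{\ax}[1]{\mathsf{#1}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Lindstr\"om Theorems for Inquisitive Modal Logic}
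\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mei\ss ner and Otto characterised inquisitive modal logic $\INQML$ as the
bisimulation-invariant fragment of first-order logic over pseudo-models.
We determine, for all fifteen frame classes of the modal cube, when
first-order definability can be replaced by mere compactness. $\INQML$ is the
strongest compact, bisimulation-invariant logic over precisely the classes
other than $\ax{K}$, $\ax{K4}$, $\ax{KD4}$ and $\ax{S4}$. It is also the
strongest such logic over multi-agent epistemic frames. Over $\ax K$,
maximality holds as soon as the competing logics relativise, or are determined
by finite information states. Over the three transitive classes it fails even
under both assumptions, and so does van Benthem's Lindstr\"om theorem for basic
modal logic. The first-order characterisation extends to all these classes,
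without the hypothesis of preservation under inquisitive closure.
\end{abstract}

\section{Introduction}

\emph{Inquisitive modal logic} $\INQML$~\cite{Ciardelli} adds questions to
modal logic. Its formulae are evaluated in information states, that is, in sets
of worlds, and its models assign to each world a downward closed family of such
states. Downward closure is not a first-order condition. Mei\ss ner and
Otto~\cite{MO} therefore work with \emph{pseudo-models}, in which it is waived.
From a standard translation and a Hennessy--Milner theorem they derive that a
first-order property of pseudo-models is expressible in $\INQML$ if it is
bisimulation invariant, is unaffected by passage to the downward closure and,
in the case of states, is persistent. They suggest two continuations: a
Lindstr\"om characterisation of $\INQML$, and a treatment of special classes of
frames. We carry out both.

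For basic modal logic $\ML$, Lindstr\"om theorems go back to
de~Rijke~\cite{deRijke}. Van Benthem~\cite{vB,vBtCV} showed that $\ML$ is
maximal among compact, bisimulation-invariant logics that are closed under
boolean connectives, renaming and relativisation. Otto and Piro~\cite{OP} use
the Tarski union property in place of relativisation. Enqvist extended their
approach to Horn classes of frames~\cite{Enq13}, and van Benthem's to
coalgebras~\cite{Enq16}. Kurz and Venema~\cite{KV} show, in their coalgebraic
setting, that compactness and invariance alone do not suffice. H\"artter and
Otto~\cite{HO} obtain maximality for a wide family of logics under the stronger
assumption of \L o\'s's theorem.

The statement one would like to have is that \emph{every compact,
bisimulation-invariant extension of $\INQML$ is $\INQML$ itself}, where a logic
need only be closed under renaming. We prove this for eleven of the fifteen
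classes in the modal cube, and for multi-agent inquisitive epistemic logic
(Theorem~\ref{serial}). Countable compactness is enough.

Over the class $\ax K$ of all frames the statement is false
(Theorem~\ref{extK}). The reason is the graded flatness of~\cite{MO}: no set of
formulae can enforce an infinite information state, so a compact logic is free
to ask whether there is one. This is the only obstruction. Maximality holds
among logics that are determined by finite states, and also among those that
relativise (Theorem~\ref{allframes}). The characterisation theorems
of~\cite{MO} are special cases, and they remain valid with any countably
compact regular logic in place of first-order logic $\FO$.

Over the remaining classes $\ax{K4}$, $\ax{KD4}$ and $\ax{S4}$ we construct a
compact proper extension that meets both additional requirements
(Theorem~\ref{exttrans}). The construction also applies to $\ML$ over
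transitive Kripke frames and over preorders. Corollary~\ref{classification}
states the resulting classification.

Finally we return to $\FO$. Ciardelli and Otto proved van Benthem theorems that
only assume invariance over proper models, for all frames~\cite{CO21} and for
epistemic frames~\cite{CO24}. Their theorems also hold in the finite, which we
do not consider here. We show that the pseudo-model method removes the closure
hypothesis over every class of the cube and for any combination of agents
(Theorem~\ref{fo}). This includes the transitive classes, where locality
arguments are not available.

\section{Inquisitive modal logic}

\subsection{Models and bisimulation}

Fix a finite non-empty set of agents $a$. If there is just one, we drop the
index. Signatures are sets of propositional variables, of any cardinality.

\begin{definition}[models and pseudo-models]\mbox{}\\
A \emph{pseudo-model} $\M=(W,(\Sigma_a),V)$ consists of a non-empty set $W$, a
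valuation $V$, and non-empty families $\Sigma_a(w)$ of subsets (\emph{states})
of $W$. It is a \emph{model} if all $\Sigma_a(w)$ are closed under subsets. Its
\emph{closure} is the model obtained by adding all such subsets. We put
$\sigma_a(w)=\bigcup\Sigma_a(w)$. For a model $\M$, the model $\M_\fin$ keeps
just the finite members of each $\Sigma_a(w)$.
\end{definition}

Formulae of $\INQML$ are built from variables and $\bot$ by
$\wedge,\to,\lori,\Box_a,\boxplus_a$. A state $s$ supports $p$ if
$s\subseteq V(p)$, and $\bot$ if $s=\emptyset$. The connectives $\wedge$ and
$\lori$ are read as `and' and `or', and
\[
\begin{array}{lcl}
s\models\phi\to\psi&\Leftrightarrow&
 \text{every $t\subseteq s$ that supports $\phi$ supports $\psi$},\\
s\models\Box_a\phi&\Leftrightarrow&
 \sigma_a(w)\models\phi\text{ for all }w\in s,\\
s\models\boxplus_a\phi&\Leftrightarrow&
 t\models\phi\text{ for all }w\in s,\ t\in\Sigma_a(w).
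\end{array}
\]
We put $\neg\phi=\phi\to\bot$. Truth at $w$ is support in $\{w\}$. A formula is
\emph{flat} if support amounts to truth at all worlds of the state. Negations
and modal formulae are flat. For flat $\alpha,\alpha_1,\dots,\alpha_k$, we write
$\Box^{\le j}\alpha$ for the flat formula saying that $\alpha$ is true at all
worlds within $j$ steps along the $\sigma_a$, and
\[
\langle a\rangle(\alpha_1,\dots,\alpha_k):=
\neg\boxplus_a(\neg\alpha_1\lori\cdots\lori\neg\alpha_k).
\]
The latter is true at $w$ iff some state in $\Sigma_a(w)$ contains an
$\alpha_i$-world for each $i$.

Given a relation $Z$ between worlds, two states are \emph{$Z$-related} if every
member of either has a $Z$-partner in the other. Two families of states are
\emph{$Z$-matched} if every member of either is $Z$-related to a member of the
other. \emph{Bisimilarity} $\sim$ is the largest relation $Z$ such that $wZw'$
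implies that $w,w'$ agree on all variables and that
$\Sigma_a(w),\Sigma'_a(w')$ are $Z$-matched for all $a$. The relation $\sim_0$
is agreement on variables, and $\sim_{n+1}$ requires in addition that these
families be $\sim_n$-matched. For $n<0$ we let $\sim_n$ relate any two worlds.

A \emph{relational pseudo-model} presents a pseudo-model as a two-sorted
structure. It has a sort $W$, a sort $S$ of subsets of $W$, membership,
predicates for the variables, and relations $E_a$ with $E_a[w]=\Sigma_a(w)$. A
distinguished state must belong to $S$. We use the following known facts.

\begin{proposition}\label{facts}\mbox{}
\begin{enumerate}
\item[(i)] For every $\phi$ there is a $k$ such that a state supports $\phi$
iff all its subsets of size at most $k$ do.
\item[(ii)] Every $\phi$ has a standard translation $\phi^*(\lambda)\in\FO$,
which holds of a state in a relational pseudo-model iff this state supports
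$\phi$ in the closure.
\item[(iii)] If the distinguished states of two $\omega$-saturated relational
pseudo-models support the same formulae, then they are bisimilar in the
closures.
\item[(iv)] Over a finite signature, $\sim_n$ has finitely many classes of
worlds, each defined by a flat formula. Every formula is $\sim_n$-invariant for
some $n$.
\end{enumerate}
\end{proposition}

Items (i)--(iii) are from \cite[3.7, 3.10, 5.4--5.6]{MO}. They are stated there
for one agent; the proofs deal with one modality at a time and apply to
several. For (iv) see \cite{CO21,CO24}. Induction on formulae, using (i),
gives the following.

\begin{observation}\label{finite}
Two models $\M,\M'$ with $\M_\fin=\M'_\fin$ have the same support relation.
\end{observation}

\subsection{Frame classes and forests}

We consider the following conditions on an agent $a$, for all worlds $w$ and
all $v\in\sigma_a(w)$:
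\[
\begin{array}{c}
\ax D\colon\ \sigma_a(w)\neq\emptyset,\qquad
\ax T\colon\ w\in\sigma_a(w),\qquad
\ax B\colon\ w\in\sigma_a(v),\\[.5ex]
\ax 4\colon\ \Sigma_a(v)\subseteq\Sigma_a(w),\qquad
\ax 5\colon\ \Sigma_a(w)\subseteq\Sigma_a(v).
\end{array}
\]
A \emph{standard class} $\C$ of models is given by imposing some of these on
each agent. A condition that follows from the imposed ones counts as imposed.
As for Kripke frames, $\ax{B4}$ implies $\ax5$, $\ax{B5}$ implies $\ax4$, and
$\ax{T5}$ implies $\ax B$. For one agent we get the fifteen classes of the modal
cube, with their usual names. The \emph{epistemic} models are those where all
five conditions hold for all agents. An agent is \emph{properly transitive} if
$\ax4$ but not $\ax5$ is imposed, as in $\ax{K4}$, $\ax{KD4}$ and $\ax{S4}$.

That the closure of a relational pseudo-model lies in $\C$ is a first-order
condition. Note also that under $\ax5$,
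\begin{equation}\label{eucl}
v\in\sigma_a(w)\text{ and }u\in\sigma_a(v)\quad\Longrightarrow\quad
\Sigma_a(u)=\Sigma_a(v),
\end{equation}
because $v\in\sigma_a(w)\subseteq\sigma_a(v)\subseteq\sigma_a(u)$.

By a \emph{forest} $F$ we mean a disjoint union of rooted trees of height at
most $\omega$ whose nodes are partitioned into \emph{blocks}. The roots form
one block. The children of each node $x$ are divided into blocks, each labelled
by an agent; we speak of the $a$-blocks and $a$-children of $x$. The
\emph{$a$-components} are the connected components for the $a$-child relation.
The \emph{top} of an $a$-component is its only node that is not an $a$-child.

Let $F^\C$ carry the least downward closed assignments $\Sigma_a$ such that
$\Sigma_a(x)$ contains $\emptyset$ and the $a$-blocks of $x$, and the conditions
among $\ax T,\ax B,\ax4,\ax5$ imposed in $\C$ hold. These exist, as the
conditions are preserved under intersections.

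\begin{lemma}\label{shape}
In $F^\C$, $\Sigma_a(x)$ consists of $\emptyset$ and the subsets of the
following \emph{generators}.
\begin{enumerate}
\item[(i)] With neither $\ax4$ nor $\ax5$: the $a$-blocks of $x$; under $\ax T$
also $\{x\}$; under $\ax B$ also the singleton of the parent, if $x$ is an
$a$-child.
\item[(ii)] With $\ax4$ but not $\ax5$: the $a$-blocks of $x$ and of its
descendants in its $a$-component; under $\ax T$ also $\{x\}$.
\item[(iii)] With $\ax5$, if the $a$-component of $x$ has top $r$ and is not a
singleton: the $a$-blocks of all nodes of the component; under $\ax B$ also
$\{r\}$. The exception is that without $\ax4$, the top has just its own
$a$-blocks. If the component is $\{x\}$: just $\{x\}$ under $\ax T$, and
nothing otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The listed assignments satisfy the imposed conditions. In (i) and (ii) each
generator is directly forced by them. In (iii), \eqref{eucl} makes $\Sigma_a$
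constant on the nodes other than $r$, and by $\ax5$ this constant value
includes $\Sigma_a(r)$. Condition $\ax4$ forces equality, and $\ax B$ forces
$\{r\}$.
\end{proof}

\begin{lemma}\label{cover}
Let $\M\in\C$ and let $h\colon F\to W$ map the $a$-blocks of each node $x$ onto
precisely the non-empty members of $\Sigma_a(hx)$. Give $F^\C$ the valuation
pulled back along $h$. Then $F^\C\in\C$, and $x\sim hx$ for all $x$.
\end{lemma}

\begin{proof}
The assignment $x\mapsto\{t\colon h[t]\in\Sigma_a(hx)\}$ contains the
$a$-blocks and inherits $\ax T,\ax B,\ax4,\ax5$ from $\M$. So it contains the
assignment of $F^\C$. Thus $h$ maps $\Sigma_a(x)$ onto $\Sigma_a(hx)$, which
also takes care of $\ax D$.
\end{proof}

The \emph{unravelling} of $\M,s$, for $s\ne\emptyset$, is the forest whose roots
are a copy of $s$, and in which each node $x$ has as its $a$-blocks fresh copies
of the non-empty members of $\Sigma_a(hx)$. Here $h$ sends copies to originals.
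Lemma~\ref{cover} applies to it.

\section{Lindstr\"om theorems for $\INQML$}

\begin{definition}[abstract logics]\mbox{}\\
A \emph{property} over $\C$ is a class $Q$ of state-pointed models from $\C$, in
a finite signature, that contains all $\M,\emptyset$ and is \emph{persistent},
i.e.\ closed under passage to substates. In larger signatures it is evaluated
in the reduct. A \emph{logic} over $\C$ is a collection $\LL$ of properties that
contains those definable in $\INQML$ and is closed under renaming of variables.
We call $\LL$
\begin{itemize}
\item[--] \emph{invariant} if its properties are closed under $\sim$ within
$\C$;
\item[--] \emph{(countably) compact} if, for (countable) sets
$\Gamma\cup\{Q\}\subseteq\LL$, an entailment $\Gamma\models Q$ over $\C$ always
holds for a finite subset of $\Gamma$;
\item[--] \emph{finitary} if, for $Q\in\LL$, we have $\M,s\models Q$ iff
$\M_\fin,t\models Q$ for all finite $t\subseteq s$;
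\item[--] \emph{relativising} if for $Q\in\LL$ and every variable $q$ there is
$Q^q\in\LL$ such that $\M,s\models Q^q$ iff $\M|q,\,s\cap V(q)\models Q$,
whenever $\M|q\in\C$.
\end{itemize}
Here $\M|q$ keeps the worlds in $V(q)$ and the states contained in $V(q)$.
\end{definition}

$\INQML$ is invariant, compact and finitary over every standard class, by
Proposition~\ref{facts} and Observation~\ref{finite}. It relativises if we
prefix `$q\to$' to all atomic and modal subformulae. A class of world-pointed
models is treated as the flat property that all worlds of the state belong to
it. The next lemma is essentially from~\cite{CO21}.

\begin{lemma}\label{definable}
A property that is $\sim_n$-invariant over $\C$ is definable in $\INQML$ over
$\C$.
\end{lemma}

\begin{proof}
For each state without the property, let $\chi_1,\dots,\chi_k$ define the
$\sim_n$-classes that it meets, and form
$\neg\chi_1\lori\cdots\lori\neg\chi_k$. There are finitely many such formulae.
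By invariance and persistency, their conjunction defines the property.
\end{proof}

\subsection{Serial frames}

The usual proof of the finite occurrence property (cf.~\cite{vBtCV}) compares
two copies of a signature on one structure. Over serial frames the same
comparison bounds the modal depth, because any two models can be put on a
common frame.

\begin{theorem}\label{serial}
Let $\C$ be a standard class without properly transitive agents. Suppose that
$\ax D$ is imposed on all agents, or that there is one agent and $\ax B$ or
$\ax5$ is imposed. Then every countably compact, invariant logic over $\C$
equals $\INQML$. In particular this holds over epistemic models.
\end{theorem}

\begin{proof}
In either case, a world that lies in some $\sigma_b(w)$ has non-empty
$\sigma_a$ for every $a$. Hence, for two such worlds $v,v'$ and every integer
$j$, negative or not,
\begin{equation}\label{match}
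v\sim_{j+1}v'\quad\Longrightarrow\quad
\Sigma_a(v),\Sigma'_a(v')\text{ are $\sim_j$-matched}.
\end{equation}

Let $Q$ be a property of the logic in the signature $P$, and let $Q'$ be its
copy in a disjoint signature $P'=\{p'\colon p\in P\}$. By invariance,
\[
\{Q\}\cup\{\Box^{\le j}(p\leftrightarrow p')\colon p\in P,\ j<\omega\}
\models Q'.
\]
By compactness there is an $n\ge1$ such that the premises with $j=n$ suffice.
We show that $Q$ is $\sim_{2n}$-invariant. Let $\M,s\sim_{2n}\M',s'$ with
$s\ne\emptyset$ and $\M,s\models Q$.

We build a forest $F$ with maps $h$ to $\M$ and $h'$ to $\M'$. Say that $a$
\emph{repeats} at $x$ if $\ax5$ is imposed on $a$ and $x$ is an $a$-child. Roots
have level $\ell=0$. An $a$-child of $x$ has level $\ell(x)$ if $a$ repeats at
$x$, and level $\ell(x)+1$ otherwise. With $k(x)=2(n-\ell(x))$ we maintain:
\begin{enumerate}
\item[(a)] $hx\sim_{k(x)}h'x$;
\item[(b)] if $a$ repeats at $x$, then $\Sigma_a(hx),\Sigma'_a(h'x)$ are
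$\sim_{k(x)}$-matched.
\end{enumerate}
The roots are the $\sim_{2n}$-related pairs in $s\times s'$, and $h,h'$ are the
projections. Given $x$ and $a$, put $j=k(x)$ if $a$ repeats at $x$, and
$j=k(x)-1$ otherwise. The families $\Sigma_a(hx),\Sigma'_a(h'x)$ are
$\sim_j$-matched: at roots because $j\ge0$, and elsewhere by (b) or
\eqref{match}. For every pair $t,t'$ of non-empty $\sim_j$-related states from
these families, give $x$ an $a$-block of fresh copies of the $\sim_j$-related
pairs in $t\times t'$. This block projects onto $t$ and onto $t'$.

Let $y$ be one of the new nodes. If $a$ repeats at $x$, then $k(y)=j$, so (a)
holds, and (b) is inherited from $x$ by \eqref{eucl}. Otherwise $k(y)=j-1$, and
(a) and (b) follow from $hy\sim_jh'y$ and \eqref{match}.

Let $\N$ be $F^\C$ with $P$ interpreted through $h$ and $P'$ through $h'$. By
Lemma~\ref{cover}, $\N\in\C$, and its state of roots is bisimilar to $s$ in the
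signature $P$ and to $s'$ in the signature $P'$. By cases (i) and (iii) of
Lemma~\ref{shape}, a step along any $\sigma_a$ raises the level by at most one.
So all nodes within $n$ steps of a root have $k\ge0$, and satisfy
$p\leftrightarrow p'$ by~(a). The state of roots has $Q$, hence $Q'$, and so
$\M',s'\models Q$. Lemma~\ref{definable} completes the proof.
\end{proof}

\subsection{Arbitrary frames}

Part (i) of the next theorem adapts van Benthem's argument~\cite{vB} to states.
For part (ii) we realise types with the help of new variables, as
in~\cite{OP}, but all at once, so that no unions of chains are needed.

\begin{theorem}\label{allframes}
An invariant logic over the class of all models equals $\INQML$ if it is
\begin{enumerate}
\item[(i)] countably compact and relativising, or
\item[(ii)] compact and finitary.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q$ be a property of the logic in the signature $P$.

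(i) Take $q\notin P$. By invariance, $Q$ and $Q^q$ entail each other in the
presence of all $\Box^{\le j}q$, hence in the presence of a single
$\Box^{\le n}q$. Let $\M,s\sim_n\M',s'$ with $s\neq\emptyset$. Unravel both and
make $q$ true at the nodes of depth at most $n$. The restrictions to $q$ are
bisimilar: relate nodes $x,x'$ of the same depth $d$ if $hx\sim_{n-d}h'x'$.
Each unravelling agrees with its restriction on $Q$. So $Q$ is
$\sim_n$-invariant, and Lemma~\ref{definable} applies.

(ii) The \emph{type} $\tau$ of a world is the sequence of flat $P$-formulae
$\tau^n$ that define its $\sim_n$-classes. For each agent $a$ and each
non-empty tuple $\tau_1,\dots,\tau_k$ of types take new variables
$r_1,\dots,r_k$. Let $\Theta$ consist, for all these and all $j,n$, of the
formulae
\[
\Box^{\le j}\Bigl(\langle a\rangle(\tau_1^n,\dots,\tau_k^n)\to
\bigl(\langle a\rangle(r_1,\dots,r_k)\wedge
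\textstyle\bigwedge_i\Box_a(r_i\to\tau_i^n)\bigr)\Bigr).
\]
We need two facts about $\Theta$.

\emph{(1) For finite $\Theta_0\subseteq\Theta$, every unravelling has an
expansion that supports $\Theta_0$.} Let $m$ bound the indices $n$ in
$\Theta_0$. For each relevant agent and tuple, and each node $x$, take the
largest $n\le m$ for which $\langle a\rangle(\tau_1^n,\dots,\tau_k^n)$ is true
at $x$, if there is one. Mark one witnessing tuple of $a$-children of $x$ by
$r_1,\dots,r_k$. Different nodes have disjoint sets $\sigma_a$, so these
choices do not interfere.

\emph{(2) If $\M,s$ and $\M',s'$ support $\Theta$, then worlds of the same type
that are reachable from $s$ and $s'$ are bisimilar in the $P$-reducts of
$\M_\fin$ and $\M'_\fin$.} Let $w,w'$ be such worlds and let
$\{v_1,\dots,v_k\}\in\Sigma_a(w)$ have types $\tau_1,\dots,\tau_k$. All
$\langle a\rangle(\tau_1^n,\dots,\tau_k^n)$ are true at $w'$. So there is
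$\{v'_1,\dots,v'_k\}\in\Sigma'_a(w')$ with $r_i$ true at $v'_i$, and $v'_i$ has
type $\tau_i$. The converse direction is symmetric.

Let $\Psi$ be the set of $P$-formulae of $\INQML$ entailed by $Q$. We claim that
$\Psi\cup\Theta\models Q$. Let $\M,s\models\Psi\cup\Theta$ and let
$t=\{v_1,\dots,v_k\}\subseteq s$ have types $\tau_1,\dots,\tau_k$. No formula
$\neg\tau_1^n\lori\cdots\lori\neg\tau_k^n$ belongs to $\Psi$, so each fails in
some state with property $Q$. Take new variables $q_1,\dots,q_k$. Interpreting
$q_i$ as $\tau_i^n$ for large $n$ and using (1), we see that no finite subset of
\[
\{Q\}\cup\Theta\cup\{q_i\to\tau_i^n\colon i\le k,\ n<\omega\}
\]
entails $\neg q_1\lori\cdots\lori\neg q_k$. By compactness some $\M',s'$
satisfies $Q$ and $\Theta$ and has worlds $v'_i\in s'$ of type $\tau_i$. As the
logic is finitary, $\M'_\fin,\{v'_1,\dots,v'_k\}\models Q$. By (2),
$\M_\fin,t\models Q$. Since $t$ was an arbitrary non-empty finite subset of $s$,
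we get $\M,s\models Q$.

By compactness $\Psi_0\cup\Theta_0\models Q$ for finite subsets
$\Psi_0,\Theta_0$. By (1) and invariance, $\Psi_0\models Q$. So
$\bigwedge\Psi_0$ defines $Q$.
\end{proof}

For $\FO$, the following is the substance of Corollaries~5.8 and~5.11
of~\cite{MO}. It also applies, for instance, to the extension of $\FO$ by
`there are uncountably many'~\cite{Keisler}. For regular logics
see~\cite{Ebbinghaus}.

\begin{corollary}
Let $\phi(\lambda)$ be a formula of a countably compact regular logic. Suppose
that its truth in a state-pointed relational pseudo-model depends only on the
bisimulation type of the closure, and is persistent. Then $\phi$ is equivalent,
on non-empty states, to a formula of $\INQML$. The same holds, without the
persistency assumption, for formulae $\phi(x)$ about worlds.
\end{corollary}

\begin{proof}
Let $\LL$ consist of the invariant properties which, like their complements,
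are definable over relational pseudo-models in the given logic with
existentially quantified auxiliary relations. It contains $\INQML$ by
Proposition~\ref{facts}(ii), and is countably compact. It is relativising:
auxiliary relations, subject to first-order axioms, can select one state for
each trace on $V(q)$ and present $\M|q$ on these. By
Theorem~\ref{allframes}(i), $\LL=\INQML$. Apply this to
`$\lambda=\emptyset$ or $\phi(\lambda)$', or to
$\forall x(x\in\lambda\to\phi(x))$.
\end{proof}

\section{Compact extensions of $\INQML$}

In this section there is one agent. Theorem~\ref{serial} leaves the classes
$\ax K$, $\ax{K4}$, $\ax{KD4}$ and $\ax{S4}$.

\subsection{Infinite information states}

With $\Diamond=\neg\Box\neg$, the formulae
$\eta_n=\Diamond^n\top\wedge\Box^{n+1}\bot$ are pairwise exclusive. Let $d(w)$
be the least $n$ such that no state in $\Sigma(w)$ meets all of
$\eta_0,\dots,\eta_n$, and let $d(w)=\infty$ if there is none. For finite $n$,
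the condition $d(w)=n$ is expressible in $\INQML$. Let $\theta$ be a new flat
atom that is true at $w$ iff
\begin{center}
$d(w)$ is finite and even, or some state in $\Sigma(w)$ meets every $\eta_n$.
\end{center}
Let $\INQML(\theta)$ be the logic generated from $\theta$ and the variables by
all connectives and modalities of $\INQML$.

\begin{theorem}\label{extK}
Over $\ax K$, the logic $\INQML(\theta)$ is invariant and compact. It is more
expressive than $\INQML$, even on finite models.
\end{theorem}

\begin{proof}
Bisimilar worlds agree on $\theta$, which gives invariance. Let $\Sigma(w_n)$
be the power set of $\{v_0,\dots,v_{n-1}\}$, where $v_i$ starts a simple path of
length $i$. Then $d(w_n)=n$, and $w_n\sim_kw_{n+1}$ for $n>k$. So $\theta$ is
not definable in $\INQML$ on finite models.

Suppose that no finite subset of $\Gamma$ entails $\psi$. Replace $\theta$ by a
new variable $r$, to obtain $\Gamma',\psi'$ in $\INQML$. By first-order
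compactness there is an $\omega$-saturated relational pseudo-model with a state
that supports $\Gamma'$ but not $\psi'$, in which a world with finite $d(w)$
satisfies $r$ iff $d(w)$ is even. Pass to the closure. If $d(w)=\infty$, then by
saturation some state in $\Sigma(w)$ meets every $\eta_n$. At those $w$ where
$d(w)=\infty$ and $r$ is false, delete all infinite states from $\Sigma(w)$. By
Observation~\ref{finite} this affects no formula of $\INQML$, and hence not $d$.
Now $\theta$ and $r$ agree everywhere, so $\Gamma\not\models\psi$.
\end{proof}

\subsection{Transitive frames}

Let $\C$ be $\ax{K4}$, $\ax{KD4}$ or $\ax{S4}$. In a transitive model one can
place a well-ordered tower of any height above an infinite chain without
changing the theory. We use the heights of such towers to store a table of
truth values, and define an atom that looks up its own value in that table.

A \emph{colouring} is a partial function $f\colon W\to\{0,1\}$. Write
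$x\to_fy$ if $y\in\sigma(x)$ and $f(x),f(y)$ are defined and different. The
\emph{rank} $\rk_f(x)$ of a coloured world is $\infty$ if an infinite
$\to_f$-path starts at $x$. Otherwise it is the ordinal
$\sup\{\rk_f(y)+1\colon x\to_fy\}$. The rank is \emph{large} if it is not
finite, i.e.\ if paths of all finite lengths start at $x$. By transitivity,
$\rk_f(y)\le\rk_f(x)$ for coloured $x$ and $y\in\sigma(x)$. Let $\hgt_f(x)$ be
the supremum of the ordinal ranks that occur in $\sigma(x)$. Call $f$
\emph{regular at $w$} if, for every $x\in\sigma(w)$ of large rank, all finite
ranks occur in $\sigma(x)$. It is equivalent to ask for arbitrarily large
finite ranks.

Let $\langle\gamma,\delta\rangle$ be G\"odel's pairing of ordinals, which is
injective and increasing in $\delta$, and put
$\kappa(\gamma,\delta)=\aleph_{\langle\gamma,\delta\rangle+1}$. Fix a definable
map $\dec$ such that every set is $\dec(X)$ for some non-empty set $X$ of
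ordinals without a greatest element. The usual coding of sets by sets of
ordinals provides this, once each $\delta$ in a code is replaced by the
interval $[\omega\delta,\omega\delta+\omega)$.

\begin{definition}[the atoms $\zeta_f$]\mbox{}\\
The \emph{code} of $f$ at $w$ is the set of triples $(\gamma,\delta,i)$ for
which some $x\in\sigma(w)$ has
\[
f(x)=i,\qquad \rk_f(x)=\infty,\qquad \hgt_f(x)=\kappa(\gamma,\delta).
\]
Let $X$ be the set of its entries $\delta$, and $Y$ the set of its pairs
$(\gamma,i)$. The flat atom $\zeta_f$ is true at $w$ iff $f$ is regular at $w$,
the code is non-empty, and $Y\in\dec(X)$.
\end{definition}

A \emph{definable} colouring is given by two formulae of $\INQML$, whose truth
at worlds determines the domain and the colour. For such $f$, the conditions
$\rk_f\ge n$ and $\rk_f=n$ are expressible for finite $n$, and regularity is
expressed by the formulae $\Box(\rk_f>n\to\Diamond\,\rk_f=n)$.

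Let $\LL_\zeta$ be the closure under $\wedge,\to,\lori$ of $\INQML$ and the
$\zeta_f$ for definable $f$. It is invariant, as bisimulations preserve ranks.
It is finitary, as $\zeta_f$ is flat and depends only on $\sigma$ and $f$. It is
relativising: $\zeta_f^q$ is $q\to\zeta_g$, where $g$ is the restriction to $q$
of the colouring given by the relativised formulae.

\begin{lemma}\label{low}
Let $r<\omega$. Suppose that every $x\in\sigma(w)$ at which $f$ and $g$ differ,
in value or in being defined, has rank at most $r$ for whichever of $f,g$ is
defined at $x$. Then $\zeta_f$ and $\zeta_g$ agree at $w$.
\end{lemma}

\begin{proof}
We work inside $\sigma(w)$, which is closed under successors. On an $f$-path of
length $n>r$, the first $n-r$ worlds have $f$-rank above $r$. So $f$ and $g$
agree on them, and they form a $g$-path. The same holds with $f,g$ exchanged.
Thus $f$ and $g$ have the same set $I$ of worlds of large rank, and agree on
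it. A world of finite $f$-rank $n>r$ has finite $g$-rank at least $n-r-1$, and
vice versa, so regularity transfers. Infinite paths stay in $I$. By induction,
an ordinal rank of $x\in I$ equals $\omega+\rho$, where $\rho$ is the rank of
$x$ computed within $I$. So $f$ and $g$ have the same ranks on $I$, the same
heights above $\omega$, and the same code.
\end{proof}

Now let $\M\in\C$ be the closure of an $\omega$-saturated relational
pseudo-model, and let $w\in W$. By saturation, every large rank of a definable
colouring in $\M$ is $\infty$. Put
\[
\core(f)=\{(x,f(x))\colon x\in\sigma(w),\ \rk_f(x)=\infty\}.
\]
Call a definable $f$ \emph{live} if it is regular at $w$ and its core is
non-empty.

\begin{lemma}\label{steer}
Let $G$ be a set of live colourings that contains, with any member, all live
colourings with the same core. Then there is $\N,w^*$ with $\N\in\C$ that is
$\INQML$-equivalent to $\M,w$, and such that $\zeta_f$ is true at $w^*$ for
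precisely the $f\in G$.
\end{lemma}

\begin{proof}
\emph{The construction.} List as $(g_\gamma,u_\gamma)$, with ordinal indices
$\gamma$, all pairs of a live $g$ and a world $u\in\sigma(w)$ of $g$-rank
$\infty$. Fix $\gamma$ and write $(g,u)$ for its pair. There are worlds
$v_0,v_1,\ldots\in\sigma(u)$ with
\[
\rk_g(v_k)=k\quad\text{and}\quad v_{k+1}\to_gv_k.
\]
Indeed, regularity gives such sequences of every finite length. Saturation lets
us choose the $v_k$ in turn so that continuations of every finite length remain
possible. By $\ax4$, the families $\Sigma(v_k)$ increase with $k$. Fix
non-principal ultrafilters $U_0,U_1$ on $\omega$ that contain the even and the
odd numbers, respectively.

Let $X$ be a non-empty set of ordinals without a greatest element, to be chosen
later. For each $\gamma$ and each $\delta\in X$, add to $\M$ a \emph{tower} of
new worlds $z_\alpha$, $\alpha<\kappa(\gamma,\delta)$, and a new world $x$, its
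\emph{cap}. Add one further world $w^*$. The variables true at $z_\alpha$ are
those true at $U_e$-almost all $v_k$, where $e$ is the parity of $\alpha$. The
cap has the valuation of $u$, and $w^*$ has that of $w$. The old worlds keep
their assignments, and the new ones are generated as follows:
\begin{itemize}
\item[--] $\Sigma(z_\alpha)$ by $\bigcup_k\Sigma(v_k)$ and the $\{z_\beta\}$
with $\beta<\alpha$;
\item[--] $\Sigma(x)$ by $\Sigma(u)$ and all $\{z_\alpha\}$ of its tower;
\item[--] $\Sigma(w^*)$ by $\Sigma(w)$ and the singletons of all tower worlds
and caps.
\end{itemize}
For $\ax{S4}$, each new world also receives its own singleton. Since
$\Sigma(v_k)\subseteq\Sigma(u)\subseteq\Sigma(w)$, the resulting model $\N$ lies
in $\C$.

\emph{The theory is unchanged.} Over any finite signature we show, by induction
on $d$, that $z_\alpha\sim_dv_k$ for $U_e$-almost all $k$, that $x\sim_du$, and
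that $w^*\sim_dw$. For $d=0$ this holds by definition. For the step, represent
each state by the set of $\sim_d$-classes that it meets. The finite families
that represent the $\Sigma(v_k)$ increase, and so become constant. By
induction, each $\{z_\beta\}$ is represented like some
$\{v_j\}\in\Sigma(v_{j+1})$. Hence $\Sigma(z_\alpha)$ is $\sim_d$-matched with
$\Sigma(v_k)$ for all large $k$. Likewise, every new singleton in $\Sigma(x)$
or $\Sigma(w^*)$ is $\sim_d$-related to a singleton in $\Sigma(u)$ or
$\Sigma(w)$, respectively. This proves the step.

\emph{The codes at $w^*$.} Let $f$ be any definable colouring. Old worlds keep
their ranks, which are finite or $\infty$. In a tower, worlds of equal parity
satisfy the same formulae. There are three cases for a tower.
\begin{enumerate}
\item[(a)] It does not carry two different colours. Then its coloured worlds
have rank $\infty$ or at most $\omega$.
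\item[(b)] It carries two colours, and some $\sigma(v_k)$ contains a world of
rank $\infty$. Then all its worlds have rank $\infty$.
\item[(c)] It carries two colours, and all ranks in $\bigcup_k\sigma(v_k)$ are
finite. Then the colours alternate, and
$\alpha\le\rk_f(z_\alpha)\le\omega+\alpha$ by induction.
\end{enumerate}
The case depends only on $f$ and $\gamma$, not on $\delta$ or $X$. In case (c)
we say that $\gamma$ \emph{stands} for $f$.

A cap $x$ has the colour of $u$, if any. If its rank is large, then so is that
of $u$, and both are $\infty$. Thus ordinal ranks above $\omega$ occur among the
tower worlds and caps only in standing towers. It follows that a tower world of
rank $\infty$ has height at most $\omega$, as does the cap of a tower that does
not stand. A coloured cap of a standing tower has rank $\infty$ and height
$\kappa(\gamma,\delta)$. Finally, if $w^*$ has rank $\infty$, then its height is
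at most $\omega$ or is a limit cardinal, because $X$ has no greatest element.
So $w^*$ contributes nothing to the code. With
\[
Y_f=\{(\gamma,f(u_\gamma))\colon
\gamma\text{ stands for $f$ and $f(u_\gamma)$ is defined}\},
\]
the code of $f$ at $w^*$ is therefore
$\{(\gamma,\delta,i)\colon(\gamma,i)\in Y_f,\ \delta\in X\}$.

We have seen that $(\gamma,i)\in Y_f$ implies $(u_\gamma,i)\in\core(f)$.
Moreover $\gamma$ always stands for $g_\gamma$. So for live $f$,
\begin{equation}\label{readcore}
\core(f)=\{(u_\gamma,i)\colon(\gamma,i)\in Y_f\}.
\end{equation}
As the $Y_f$ do not depend on $X$, we may choose $X$ with
$\dec(X)=\{Y_g\colon g\in G\}$. Regularity is the same at $w^*$ as at $w$. If
$f$ is not live, then it is not regular or its code is empty, and $\zeta_f$ is
false at $w^*$. If $f$ is live, then $\zeta_f$ is true at $w^*$ iff $Y_f=Y_g$
for some $g\in G$. By \eqref{readcore} and the assumption on $G$, this holds iff
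$f\in G$.
\end{proof}

\begin{theorem}\label{exttrans}
Over each of $\ax{K4}$, $\ax{KD4}$ and $\ax{S4}$, the logic $\LL_\zeta$ is an
invariant, compact, finitary and relativising proper extension of $\INQML$.
\end{theorem}

\begin{proof}
We first prove compactness for truth at worlds, where the connectives are
classical. Let $\Phi$ be a maximal finitely satisfiable set of
$\LL_\zeta$-formulae in some signature. Its $\INQML$-part is true at some $\M,w$
as above. Put $G=\{f\colon\zeta_f\in\Phi\}$. The atom $\zeta_f$ implies the
regularity formulae and all $\Diamond(\rk_f\ge n)$. So by saturation the members
of $G$ are live.

Suppose that $\core(f)=\core(g)$. Then the hypothesis of Lemma~\ref{low} holds
at $w$ for some $r$. Otherwise saturation would give a world in $\sigma(w)$ at
which $f$ and $g$ differ and which has rank $\infty$ for one of them. For this
$r$ the hypothesis is expressed by a formula of $\INQML$, which lies in $\Phi$.
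Hence $f\in G$ iff $g\in G$. Now Lemma~\ref{steer} yields a world at which
$\Phi$ is true.

Next suppose that no finite subset of $\Gamma$ entails $\psi$. Treat the
$\zeta_f$ as variables and take $k$ for $\psi$ from Proposition~\ref{facts}(i).
Each finite $\Gamma_0\subseteq\Gamma$ is supported by a state, enumerated by a
$k$-tuple of worlds, that does not support $\psi$. Fix an ultrafilter on the
finite subsets of $\Gamma$ that contains, for each of them, the set of its
supersets. The formulae true at the $i$-th world for almost all $\Gamma_0$ are
finitely satisfiable, and hence true at some world $w_i$. Support of a formula
in such a state depends only on the truth values of finitely many flat
subformulae at the $k$ worlds. So in the disjoint union, $\{w_1,\dots,w_k\}$
supports $\Gamma$ but not $\psi$.

For properness, consider the model on $\omega+1$ in which $\Sigma(\alpha)$ is
generated by the $\{\beta\}$ with $\beta\le\alpha$, and $p$ is true at the even
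ordinals. Let $f$ be the total colouring given by $p$. In an $\omega$-saturated
elementary extension, $f$ is live at $w=\omega$, and $\zeta_f$ is false at $w$
because the code is empty. Lemma~\ref{steer}, with $G$ the set of all live
colourings, gives an $\INQML$-equivalent world at which $\zeta_f$ is true.
\end{proof}

\begin{remark}
Kripke models are the models in which all members of $\Sigma(w)$ have at most
one element. This is a first-order condition, and the construction preserves it.
So the boolean closure of $\ML$ and the $\zeta_f$, for $\ML$-definable $f$, is a
compact, bisimulation-invariant proper extension of $\ML$ that is closed under
renaming and relativisation. The modal Lindstr\"om theorem of~\cite{vB,vBtCV}
therefore fails over transitive Kripke frames and over preorders.
\end{remark}

Theorems~\ref{serial}, \ref{allframes}, \ref{extK} and \ref{exttrans} together
settle all fifteen classes.

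\begin{corollary}[classification]\label{classification}\mbox{}\\
Let $\C$ be a standard class for one agent.
\begin{enumerate}
\item[(i)] $\INQML$ is the only compact, invariant logic over $\C$ iff $\C$ is
none of $\ax K$, $\ax{K4}$, $\ax{KD4}$, $\ax{S4}$.
\item[(ii)] $\INQML$ is the only compact, invariant, relativising logic over
$\C$ iff $\C$ is none of $\ax{K4}$, $\ax{KD4}$, $\ax{S4}$. The same holds with
`finitary' in place of, or in addition to, `relativising'.
\end{enumerate}
\end{corollary}

\section{The first-order characterisation over special frames}

We allow several agents again. A \emph{relational model} is a relational
pseudo-model that presents a model. The proof in~\cite{MO} assumes that passage
to the closure does not affect the given formula. We replace this assumption by
an elimination of the set quantifiers that the closure makes available.

An \emph{ordered forest} is a structure with a partial order $\le$, an
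equivalence relation $\approx$ and unary predicates. We require that the
predecessors of each element be linearly ordered, and that equivalent elements
have the same strict predecessors. The class $[x]$ is the \emph{block} of $x$.
Every forest is an ordered forest, with the roots as minimal elements and with
predicates for the variables and for the $a$-children. So is every ultraproduct
of forests. The following is a composition argument in the style of Feferman
and Vaught~\cite{FV}.

\begin{lemma}\label{elim}
Over ordered forests, every formula of the extension of $\FO$ by set quantifiers
$\exists X\subseteq[x]$ is equivalent to one without set quantifiers.
\end{lemma}

\begin{proof}
It suffices to treat $\exists X\subseteq[x]\,\psi$, where $\psi$ is first-order.
Regard the other free variables as unary predicates, and let $m$ then bound the
quantifier rank of $\psi$. Put $B=[x]$, and add predicates for $B$ and for the
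common set of strict predecessors of its members.

The structure splits into the disjoint pieces $U_b=\{y\colon y\ge b\}$, for
$b\in B$, and a remainder $U_*$. For $y,z$ in different pieces, $y\approx z$
holds iff both lie in $B$, and $y<z$ holds iff $y$ is a strict predecessor of
$B$ and $z\notin U_*$. After adding a predicate for $U_*$, the structure is thus
definable without quantifiers in the disjoint union of its pieces. By the
Ehrenfeucht--Fra\"\i ss\'e game on disjoint unions, the truth of $\psi$ depends
only on the rank-$m$ theory of $U_*$ and on the numbers, counted up to $m$, of
pieces $(U_b,X\cap U_b)$ with each rank-$m$ theory.

Now $X\cap U_b$ is either empty or $B\cap U_b=\{b\}$. So the theory of
$(U_b,X\cap U_b)$ is determined by that of $U_b$ and by whether $b\in X$. If two
cardinalities agree when counted up to $2m$, then any division of one into two
parts can be matched in the other up to $m$. Hence the existence of a suitable
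$X$ depends only on the rank-$m$ theory of $U_*$ and on the numbers, counted up
to $2m$, of pieces $U_b$ with each rank-$m$ theory. There are finitely many
possibilities for these data, and each is first-order expressible by
relativisation.
\end{proof}

\begin{theorem}\label{fo}
Let $\C$ be any standard class. If $\phi(\lambda)\in\FO$ is persistent and
$\sim$-invariant over the relational models from $\C$, then it is equivalent
over these, on non-empty states, to a formula of $\INQML$. Every
$\phi(x)\in\FO$ that is $\sim$-invariant over these models is equivalent over
them to a formula of $\INQML$.
\end{theorem}

\begin{proof}
The second claim follows from the first, applied to
$\forall x(x\in\lambda\to\phi(x))$.

The parent relation and the $a$-components of a forest are first-order definable
from the order and the labels. Hence so are the generators of
Lemma~\ref{shape}. If $U$ is a forest or an ultraproduct of forests, these
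definitions yield a relational pseudo-model $\Mod(U)$. Its states are the
blocks, the singletons and $\emptyset$; the set $E_a[x]$ consists of $\emptyset$
and the generators; and the distinguished state is the block of roots. Let
$\Mod^+(U)$ be the relational model that presents its closure and has all
subsets of blocks as its second sort. A quantifier over this sort translates
into $\exists x\,\exists X\subseteq[x]$. So Lemma~\ref{elim} gives a first-order
sentence $\phi'$ such that, for all these $U$,
\[
\Mod^+(U)\models\phi\quad\Longleftrightarrow\quad U\models\phi'.
\]

Suppose that $\phi$ is not $\sim_n$-invariant on non-empty states, for any $n$.
Unravelling and Lemma~\ref{cover} give forests $F_n\models\phi'$ and
$F'_n\models\neg\phi'$ whose associated models lie in $\C$ and have
$\sim_n$-related blocks of roots. Let $U,U'$ be their ultraproducts by a
non-principal ultrafilter on $\omega$. Then $\Mod(U)$ and $\Mod(U')$ are the
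ultraproducts of the $\Mod(F_n)$ and the $\Mod(F'_n)$. They are
$\omega$-saturated, their closures lie in $\C$, and their distinguished states
support the same formulae. By Proposition~\ref{facts}(iii), $\Mod^+(U)$ and
$\Mod^+(U')$ are bisimilar. But $U\models\phi'$ and $U'\models\neg\phi'$, so
they disagree on $\phi$. This contradicts invariance. Lemma~\ref{definable}
completes the proof.
\end{proof}

\begin{remark}
The theorem does not extend to arbitrary first-order frame conditions. Over the
models in which $\sigma$ is a strict linear order, consider the statement that
$\sigma(x)\in\Sigma(x)$ and no infinite path starts at $x$. It is first-order
over relational models, since its first part puts all subsets of $\sigma(x)$
into the second sort. It is invariant over this class, since bisimulations
preserve well-foundedness and ordinal heights, and the worlds in $\sigma(x)$
have distinct heights. It is not expressible in $\INQML$: it holds at the top of
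$(\omega+1,>)$, with $\Sigma(x)$ the power set of $\sigma(x)$, but not in the
closure of an $\omega$-saturated elementary extension.
\end{remark}

\section{Conclusion}

Compactness can replace first-order definability in the characterisation of
$\INQML$ over epistemic frames and over eleven classes of the modal cube. The
four exceptions have two different causes. Over $\ax K$ the cause is the
presence of infinite information states, and either of two natural assumptions
removes it. Over the transitive classes the cause lies in the Kripke frame, and
neither assumption helps. The first-order characterisation holds throughout.

Two questions remain. The logic $\LL_\zeta$ has the closure properties required
in~\cite{vBtCV}, but unlike $\INQML(\theta)$ it is not closed under the
modalities by construction; we do not know whether there is a transitive example
that is. And for several agents, some of them not serial, our results do not
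amount to a full classification of the Lindstr\"om property.

\end{document}
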